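# Metastable regions whose restricted dynamics preserves the relaxation spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider finite Markov chains obeying detailed balance whose slowest modes are separated from the rest of the spectrum. A metastable state of such a chain is commonly described by a restricted process, in which moves leaving the metastable region are rejected. We prove that the region can be chosen so that this rejection slows no relaxation mode by more than a polylogarithmic factor, while the escape rate keeps its order. For a single metastable state, the $n$th eigenvalue of the restricted process is at least $c\,\Omega_n/\ln^{2+\gamma}(e\Omega_n/\Omega_2)$ for every $n\ge2$. Here $\Omega_n$ are the physical relaxation rates, $\gamma\in(0,1]$ is arbitrary, and $c$ depends only on $\gamma$. We obtain corresponding bounds for exit times from subsets and for mixing from the worst initial condition. Two examples show that a level set of the slow eigenvector may fail to have these properties, and that a logarithmic loss is unavoidable. Finally, we extend the results to several metastable states.

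## 1. Introduction

A metastable phase is usually treated as the equilibrium phase of a constrained system. One forbids the configurations in which nucleation has occurred and applies Gibbs' formalism to those that remain. This is the restricted ensemble of Penrose and Lebowitz [2]. Its dynamical counterpart is the *restricted process*, which rejects every move leading out of the allowed region. For this description to be faithful, the system must rarely meet the constraint, and the constraint must not create slow relaxation of its own.

The first requirement is well understood. Davies [3], Gaveau and Schulman [4], and Bovier, Eckhoff, Gayrard and Klein [5] related small eigenvalues of the master operator to almost invariant regions of phase space.

Larralde, Leyvraz and Sanders [1] used this approach to justify the restricted process. Assuming $\Omega_1\ll\Omega_2$, they took as metastable region the set where the slow eigenvector, divided by the equilibrium distribution, is at least half its maximum. They bounded the probability of early exit from the maximising configuration and coupled the restricted process to the physical one. They then argued, without an error estimate, that the two processes have nearly the same eigenvalues for modes of appreciable weight in the region.

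This leaves the second requirement open, since the coupling cannot exclude additional slow modes of the restricted process. Later rigorous theories, such as those of Bianchi and Gaudillière [6] and Beltrán and Landim [7], take a bound on its relaxation time as a hypothesis. Worst-case mixing of restricted chains has also been studied in special settings, such as monotone censoring [18].

The closest general results that we know of come from graph partitioning. There, a set is trimmed until its induced conductance is large [8, 9, 10]. Minimum-cut trimming also gives a boundary inequality [11, Section 3] which applies to higher eigenvalues. These methods turn a physical rate $\lambda$ into a restricted rate of order at least $\lambda^2/W_{\max}$, where $W_{\max}$ is the largest total jump rate. The factor lost, $W_{\max}/\lambda$, is of order $N/\lambda$ for the dynamics of $N$ spins.

In this work we construct a region with the following properties, using only the separation of eigenvalues.

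1. Its escape rate is $O(\Omega_1)$, and its quasi-stationary distribution is close to the restricted ensemble.
2. The *whole* restricted spectrum is bounded below by the physical one, up to a factor polylogarithmic in $\Omega_n/\Omega_2$. Neither $W_{\max}$ nor the size of phase space enters.
3. A similar comparison holds for the decay rate and the worst-case exit time of subsets of the region. This bounds the mixing time of the restricted process from every initial condition.

Estimates of the first kind are familiar [3, 6, 14]. The new results are the second and third, and the proof that the comparison must lose at least one logarithm.

They follow from a bound on the tail of the exit time which holds at *every* configuration of the region and on all short time scales. To obtain it we choose the region as the maximiser of a functional. The general idea of obtaining a regular set by optimisation is taken from the trimming arguments above and from the perimeter minimisation of Koivu, Lučić and Rajala [13]; see [12] for a related approximation in doubling spaces. Our functional is built from survival probabilities rather than from a perimeter.

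The paper is organised as follows. Section 2 fixes the notation. Section 3 proves the results for one metastable state. Section 4 gives the two examples, Section 5 treats several metastable states, and Section 6 lists what remains open.

## 2. Theoretical framework

Let $X_t$ be an irreducible Markov chain on a finite set $\Gamma$. Its rates $W_{x\to y}$ obey detailed balance with respect to the equilibrium distribution $\pi=P_0$. We set

$$
Hf(x)=\sum_yW_{x\to y}[f(x)-f(y)],\qquad \langle f,g\rangle=\sum_x\pi(x)f(x)g(x).
$$

The eigenvalues of $H$ are $0=\Omega_0<\Omega_1\le\Omega_2\le\cdots$. Its eigenfunctions are $P_n/P_0$, where $P_n$ are the eigenvectors of the master equation. The associated quadratic form is

$$
\mathcal E(f)=\langle f,Hf\rangle=\tfrac12\sum_{x,y}\pi(x)W_{x\to y}[f(x)-f(y)]^2 .
$$

Composing $f$ with an $L$-Lipschitz function multiplies $\mathcal E(f)$ by at most $L^2$. Since each transition involves only two configurations, functions $f_\alpha$ with disjoint supports satisfy

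$$
\mathcal E\Big(\sum_\alpha f_\alpha\Big)\le2\sum_\alpha\mathcal E(f_\alpha).\tag{1}
$$

**The killed process.** For $A\subsetneq\Gamma$, let $T_A$ be the first exit time from $A$. Functions on $A$ are extended by zero, and $H_A$ denotes the restriction of $H$ to such functions. Thus $e^{-tH_A}f(x)=\mathbb E_x[f(X_t);T_A>t]$.

The eigenvalues $\lambda_1(A)\le\lambda_2(A)\le\cdots$ of $H_A$ increase when $A$ shrinks. We put $\lambda_2(A)=\infty$ if $A$ is a single point. If $\phi_A\ge0$ is a normalised ground state, every $f$ supported in $A$ satisfies

$$
\|f-\langle f,\phi_A\rangle\phi_A\|^2\le\mathcal E(f)/\lambda_2(A).\tag{2}
$$

The quasi-stationary distribution is $\nu_A\propto\phi_A\pi$, and the restricted ensemble is $\mu_A=\pi(\,\cdot\,|A)$.

**The restricted process.** The process restricted to $A$ keeps the transitions within $A$ and suppresses all others. Its operator $H^R$ satisfies

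$$
H_A=H^R+q,\qquad q(x)=\sum_{y\notin A}W_{x\to y}.
$$

We write $\mathcal E^R$ for its quadratic form and $0=\lambda_1^R(A)\le\lambda_2^R(A)\le\cdots$ for its eigenvalues. Since $q\ge0$, we have $\lambda_n^R(A)\le\lambda_n(A)$. As in [1], the two processes can be coupled so that they agree before $T_A$.

For $S\subset A$, let $\lambda_1^R(S)$ be the minimum of $\mathcal E^R(f)/\|f\|^2$ over functions supported in $S$. Define the worst-case exit times

$$
\theta(S)=\max_x\mathbb E_xT_S,\qquad \theta^R(S)=\max_x\mathbb E^R_xT_S .
$$

The coupling gives $\theta(S)\le\theta^R(S)$. Finally, put

$$
t_*(D)=\max\{\theta(S):\ S\subset D,\ \lambda_1(S)\ge\lambda_2(D)/8\},
$$

with $t_*(D)=0$ if there is no such $S$. This is the longest mean time for which the *physical* process can linger in a part of $D$ that supports no slow mode.

**Survival functions.** For a given set $A$ we write

$$
p_t(x)=\mathbb P_x(T_A>t),\qquad G_\lambda=(H_A+\lambda)^{-1},\qquad w_\lambda(x)=\lambda G_\lambda1(x)=\mathbb E_x\big[1-e^{-\lambda T_A}\big].
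$$

Then $0\le w_\lambda\le1$, and on $A$

$$
H_Aw_\lambda=\lambda(1-w_\lambda).\tag{3}
$$

Let $h=h_A=w_1$ and $M(A)=\langle1,h_A\rangle$. Completing the square gives

$$
\pi(A)-M(A)=\min_u\big\{\mathcal E(u)+\|1_A-u\|^2\big\},\tag{4}
$$

where $u$ ranges over functions supported in $A$. The minimum is attained at $u=h$.

## 3. Results and proofs

Fix $0<\gamma\le1$. The positive constants $c,C,\eta_0$ and $z_0\ge e^3$ depend only on $\gamma$; the values of $c$ and $C$ may change between estimates. Given a time $\tau$, define the increasing function

$$
\Theta(\lambda)=\frac{c\,\lambda}{[\ln(\lambda\tau)]^{2+\gamma}},\qquad \lambda\ge z_0/\tau .
$$

**Theorem 1.** *Suppose that $D\subsetneq\Gamma$ and $\tau>0$ satisfy*

$$
\eta:=\tau\lambda_1(D)\le\eta_0,\qquad \tau\lambda_2(D)\ge z_0 .
$$

*Then there is a non-empty region $A\subset D$ with the following properties.*

*(a) We have $\lambda_1(A)\le C\lambda_1(D)$, and for all $t\ge0$*

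$$
\mathbb P_{\mu_A}(T_A\le t)\le C\lambda_1(D)(\tau+t),\qquad \sum_{x\in A}\mu_A(x)\Big[\frac{\nu_A(x)}{\mu_A(x)}-1\Big]^2\le C\eta .
$$

*(b) For every $x\in A$ and $0<t\le\tau/32$,*

$$
\mathbb P_x(T_A>t)\ge\frac{c}{[\ln(\tau/t)]^{2+\gamma}}\;\mathbb E_x\min(T_A/t,1).
$$

*(c) For every $2\le n\le|A|$,*

$$
\Theta(\lambda_n(A))\le\lambda_n^R(A)\le\lambda_n(A).
$$

*(d) For every non-empty $S\subset A$,*

$$
\lambda_1^R(S)\ge\Theta(\lambda_1(S)),\qquad 1/\theta^R(S)\ge\Theta(1/\theta(S)),
$$

*each inequality holding whenever the argument of $\Theta$ is at least $z_0/\tau$.*

*(e) If also $\tau\ge z_0t_*(D)$, then from every initial condition the restricted process is within total variation distance $1/4$ of $\mu_A$ at time $C\tau$.*

Part (b) says that, from any starting point, short excursions cannot overwhelmingly dominate the time spent in $A$. In the proofs we choose units in which $\tau=1$.

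### 3.1. Probability of exit from an arbitrary configuration

The main step needs no assumption on the spectrum. For $j\ge5$, put $t_j=2^{-j}$ and $\delta_j=t_j/128$. Let $\kappa_j>0$ satisfy

$$
\sum_{j\ge5}\kappa_j\ln(1/\delta_j)\le\tfrac18.\tag{5}
$$

**Proposition 2.** *Every $B\subsetneq\Gamma$ has a subset $A$ such that*

$$
\pi(B)-M(A)\le3[\pi(B)-M(B)]\tag{6}
$$

*and*

$$
p_{t_j}(x)\ge2^{-14}\kappa_j\,w_{1/t_j}(x)\qquad(x\in A,\ j\ge5).\tag{7}
$$

*Proof.* When $j$ is fixed we abbreviate $t=t_j$, $\lambda=1/t$, $\delta=\delta_j$, $w=w_\lambda$ and $F(u)=(u-\delta)_+^2$.

*Step 1: the functional.* Define

$$
\Psi_j(A)=\lambda\langle1-w,F(h)\rangle,\qquad \mathcal F(A)=\|h\|^2-\tfrac12M(A)+\sum_j\kappa_j\Psi_j(A).
$$

The function $F$ is convex and $F(0)=0$. By (3), on $A$ we therefore have

$$
H_AF(h)\le F'(h)H_Ah\le2h(1-h).
$$

Using (3) again, and the symmetry of $H_A$,

$$
0\le\Psi_j(A)=\langle w,H_AF(h)\rangle\le2\langle h,1-h\rangle .
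$$

Now $\|h\|^2-\frac12M=\frac12M-\langle h,1-h\rangle$, and $\sum_j\kappa_j\le1/8$. Hence

$$
\tfrac12M(A)-\langle h_A,1-h_A\rangle\le\mathcal F(A)\le\tfrac12M(A).
$$

Let $A$ maximise $\mathcal F$ among the subsets of $B$. Comparison with $B$ gives

$$
M(B)-M(A)\le2\langle h_B,1-h_B\rangle\le2[\pi(B)-M(B)],
$$

which is (6).

*Step 2: deleting one configuration.* Fix $x\in A$, and let primes refer to $A'=A\setminus\{x\}$. Put

$$
g_\lambda=\frac{G_\lambda1_x(x)}{\pi(x)},\qquad k_\lambda=\frac{G_\lambda1_x}{G_\lambda1_x(x)} .
$$

The value $k_\lambda(y)$ is the probability of reaching $x$ from $y$ before both $T_A$ and an independent exponential time of rate $\lambda$. Thus $0\le k_\lambda\le1$. We also have $g_\lambda\le g_1$ for $\lambda\ge1$, and

$$
\langle k_\lambda,f\rangle=\frac{G_\lambda f(x)}{g_\lambda},\qquad w'_\lambda=w_\lambda-w_\lambda(x)k_\lambda .\tag{8}
$$

The first identity is the symmetry of $G_\lambda$. The second holds because its right side vanishes at $x$ and satisfies (3) on $A'$.

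In particular $h'=h-h(x)k_1$, and (8) gives

$$
\Big[\|h'\|^2-\tfrac12M(A')\Big]-\Big[\|h\|^2-\tfrac12M(A)\Big]\ge\frac{\frac12h(x)^2-2h(x)G_1h(x)}{g_1}.\tag{9}
$$

For the remaining terms of $\mathcal F$ we write

$$
\Psi_j(A')-\Psi_j(A)=\lambda\langle w-w',F(h')\rangle-\lambda\langle1-w,F(h)-F(h')\rangle .\tag{10}
$$

Since $h'\ge h-h(x)$, the first term on the right is at least $w(x)V_j/g_1$, where

$$
V_j=\lambda G_\lambda\big[(h-h(x)-\delta)_+^2\big](x).
$$

*Step 3: the second term of (10).* For $0<u<1$, consider

$$
v_u=G_1\big[\lambda(1-w)1_{\{h>u\}}\big].
$$

By (3), $v_u\le G_1H_Aw=w-G_1w\le1$. The source defining $v_u$ vanishes outside $\{h>u\}$. By the strong Markov property, $v_u(x)$ is therefore at most the probability of reaching this set before $T_A$.

Since $H_Ah\ge0$, the process $h(X_{\min(s,T_A)})$ is a non-negative supermartingale. Hence $v_u(x)\le h(x)/u$. Integrating over $u\in(\delta,1)$ yields

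$$
G_1\big[\lambda(1-w)(h-\delta)_+\big](x)\le h(x)\ln(1/\delta).
$$

Convexity gives $F(h)-F(h')\le2(h-\delta)_+h(x)k_1$. By (8), the term subtracted in (10) is thus at most $2h(x)^2\ln(1/\delta)/g_1$.

We now combine this with (5), (9) and the maximality condition $\mathcal F(A')\le\mathcal F(A)$. The result is

$$
\tfrac14h(x)^2+\sum_j\kappa_jw_{1/t_j}(x)V_j\le2h(x)G_1h(x).
$$

As $h(x)>0$ and $G_1h\le G_11=h$, it follows that

$$
G_1h(x)\ge\tfrac18h(x),\qquad \kappa_jw_{1/t_j}(x)V_j\le2h(x)^2\quad(j\ge5).\tag{11}
$$

*Step 4: the tail of the exit time.* Fix $j$. We may assume $p_t(x)\le1/64$, since (7) is otherwise immediate.

The function $m(s)=\mathbb E_x[h(X_s);T_A>s]$ is non-increasing, so

$$
G_1h(x)=\int_0^\infty e^{-r}m(r)\,dr\le s\,h(x)+m(s).
$$

By (11), $m(s)\ge h(x)/16$ for $s\le1/16$. This includes all $s\in[t,2t]$.

Next, $h(x)=\int_0^\infty e^{-r}p_r(x)\,dr\ge t\,p_t(x)/2$, and so $\delta p_t(x)\le h(x)/64$. For $s\in[t,2t]$ we obtain

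$$
\mathbb E_x\big[(h(X_s)-h(x)-\delta)_+;T_A>s\big]\ge m(s)-[h(x)+\delta]\,p_t(x)\ge\frac{h(x)}{32}.
$$

By the Cauchy–Schwarz inequality, the corresponding second moment is at least $h(x)^2/[2^{10}p_t(x)]$. The weight of $[t,2t]$ under $\lambda e^{-\lambda s}ds$ is $e^{-1}-e^{-2}>1/8$. Therefore

$$
V_j\ge\frac{h(x)^2}{2^{13}p_t(x)} .
$$

Inserting this in (11) proves (7). ∎

### 3.2. Choice of the metastable region

We now use the separation of eigenvalues to find a set $B$ for which the right side of (6) is small.

**Lemma 3.** *If $\lambda_1(D)=\eta\le1/144$ and $\lambda_2(D)\ge1$, there is a non-empty $B\subset D$ with $\pi(B)-M(B)\le1088\,\eta\,\pi(B)$.*

*Proof.* Let $\phi=\phi_D$, and let $a>0$ be a median of $\phi$ under the probability distribution $\phi^2\pi$. For $b\ge0$, put $f_b=(\phi-b)_+$ and $c_b=\langle f_b,\phi\rangle$. Since $\mathcal E(f_b)\le\eta$, equation (2) gives

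$$
c_b^2\,\|\phi1_{\{\phi\le b\}}\|^2\le\|f_b-c_b\phi\|^2\le\eta .
$$

Taking $b=a$ gives $c_a^2\le2\eta$, and hence $\|f_a\|^2\le3\eta$. For $b=a/2$, we have $f_b\ge\phi/2$ on $\{\phi\ge a\}$, so $c_b\ge1/4$. Hence $\|\phi1_{\{\phi\le a/2\}}\|^2\le16\eta$.

Set $B=\{\phi>a/4\}$. The pointwise bound $\phi\le f_a+\phi1_{\{\phi\le a/2\}}+a1_B$ implies

$$
a\sqrt{\pi(B)}\ge1-\sqrt{3\eta}-4\sqrt\eta\ge\tfrac12 .
$$

In (4), use the test function $u=\min\{1,(4\phi/a-1)_+\}$. It satisfies

$$
\mathcal E(u)\le\frac{16\eta}{a^2},\qquad \|1_B-u\|^2\le\pi\big(a/4<\phi\le a/2\big)\le\frac{256\eta}{a^2}.
$$

The claim follows from $a^{-2}\le4\pi(B)$. ∎

Apply Proposition 2 to this set $B$, with $\kappa_j$ a small constant times $j^{-2-\gamma/2}$, so that (5) holds. *The resulting set $A$ is the region of Theorem 1.*

**Proof of (a).** If $\eta_0$ is small, (6) gives $\pi(A)\ge M(A)\ge\pi(B)/2$. Together with (4), it also gives

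$$
\mathcal E(h)+\|1_A-h\|^2=\pi(A)-M(A)\le C\eta\,\pi(A).\tag{12}
$$

Using $h$ as a test function, we find $\lambda_1(A)\le C\eta$.

The inequality $1-e^{-ts}\le(1+t)s/(1+s)$ holds for all $s,t\ge0$. By the spectral theorem,

$$
\pi(A)\,\mathbb P_{\mu_A}(T_A\le t)=\langle1_A,(1-e^{-tH_A})1_A\rangle\le(1+t)[\pi(A)-M(A)].
$$

This is the exit bound.

Finally, $\lambda_2(A)\ge\lambda_2(D)\ge1$. By (2) and (12), the squared distance from $1_A$ to the line spanned by $\phi_A$ is at most $C\eta\,\pi(A)$. Equivalently,

$$
\langle\phi_A,1\rangle^2\ge(1-C\eta)\,\pi(A).\tag{13}
$$

The sum in (a) equals $\pi(A)/\langle\phi_A,1\rangle^2-1$, so it is at most $C\eta$. ∎

**Proof of (b).** For $t_{j+1}<t\le t_j$ we have $p_t\ge p_{t_j}$. Since $1-e^{-s}\ge\frac12\min(s,1)$, we also have $w_{1/t_j}(x)\ge\frac14\mathbb E_x\min(T_A/t,1)$. Thus (7) gives, for $t\le1/32$,

$$
p_t(x)\ge\epsilon(t)\,\mathbb E_x\min(T_A/t,1),\qquad \epsilon(t)=c_0[\ln(1/t)]^{-2-\gamma/2},\tag{14}
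$$

where $c_0>0$ depends only on $\gamma$. This is slightly stronger than (b). ∎

### 3.3. Spectrum of the restricted process

The restricted process consists of successive stretches of physical motion, separated by rejected moves. Because (14) holds wherever a stretch begins, long stretches occupy a definite fraction of the time. The following lemma makes this precise.

**Lemma 4.** *Let $t\le1/32$, $\epsilon=\epsilon(t)$ and $J=(1+tH^R)^{-1}$. Then*

$$
Jp_{t/2}\ge\epsilon/4\quad\text{on }A.\tag{15}
$$

*Moreover, every function $f$ on $A$ satisfies*

$$
\frac\epsilon8\|f\|^2\le\langle f,e^{-tH_A/2}f\rangle+\frac{5t}2\,\mathcal E^R(f).\tag{16}
$$

*Proof.* Put $\lambda=1/t$ and $p=p_{t/2}$. By (14),

$$
G_\lambda p=\int_0^\infty e^{-s/t}p_{s+t/2}\,ds\ge\frac t4\,p_t\ge\frac\epsilon4\,G_\lambda1 .
$$

Here we used $G_\lambda1(x)\le\mathbb E_x\min(T_A,t)$. The resolvent identity reads

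$$
(H^R+\lambda)^{-1}=\big[1+(H^R+\lambda)^{-1}q\big]G_\lambda ,
$$

and the matrix in brackets has non-negative entries. Hence $J(p-\epsilon/4)\ge0$. Since $J1=1$, this is (15).

The matrix $J$ is stochastic and obeys detailed balance. Using (15), $p\le1$, and $f(x)^2\le2f(y)^2+2[f(x)-f(y)]^2$, we find

$$
\frac\epsilon4\|f\|^2\le\sum_{x,y}\pi(x)J(x,y)f(x)^2p(y)\le2\langle p,f^2\rangle+4\langle f,(1-J)f\rangle .
$$

The last term is at most $4t\,\mathcal E^R(f)$.

Let $U=e^{-tH_A/2}$ and $U^R=e^{-tH^R/2}$. Then $U1=p$, and the coupling gives $U\le U^R$ entrywise. Therefore

$$
\langle p,f^2\rangle-\langle f,Uf\rangle=\tfrac12\sum_{x,y}\pi(x)U(x,y)[f(x)-f(y)]^2\le\langle f,(1-U^R)f\rangle\le\frac t2\,\mathcal E^R(f).
$$

Combining the two estimates gives (16). ∎

To each rate $\lambda\ge z_0$ we associate the time

$$
t=a_0(\ln\lambda)^{\gamma/2}/\lambda .
$$

We first choose $a_0\ge1$ so large that

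$$
\exp\big(1-a_0u^{\gamma/2}/(2e)\big)\le c_0u^{-2-\gamma/2}/16\qquad\text{for all }u\ge1.
$$

We then choose $z_0$ so large that $t\le1/32$ whenever $\lambda\ge z_0$. Since $1/t\le\lambda$, taking $c\le c_0/(48a_0)$ in the definition of $\Theta$ gives

$$
e^{-\lambda t/2}\le e^{1-\lambda t/(2e)}\le\frac{\epsilon(t)}{16},\qquad \frac{\epsilon(t)}{48t}\ge\Theta(\lambda).\tag{17}
$$

**Proof of (c).** Take $\lambda=\lambda_n(A)$, which is at least $\lambda_2(D)\ge z_0$. The span of the first $n$ eigenfunctions of $H^R$ contains a non-zero $f$ orthogonal to the first $n-1$ eigenfunctions of $H_A$. For this $f$, (16) gives

$$
\frac\epsilon8\le e^{-\lambda t/2}+\frac{5t}2\lambda_n^R(A).
$$

The lower bound now follows from (17). The upper bound was noted in Section 2. ∎

**Proof of the first inequality in (d).** Let $f\ge0$ be a normalised minimiser for $\lambda_1^R(S)$. Let $U_S$ and $U_S^R$ be the transition matrices at time $t/2$ of the two processes killed on leaving $S$.

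A physical path which leaves $S$ but stays in $A$ is also a restricted path. Hence $U-U_S\le U^R-U_S^R$ entrywise, and

$$
\langle f,(U-U_S)f\rangle\le1-\langle f,U_S^Rf\rangle\le\frac t2\lambda_1^R(S).
$$

Thus (16) gives $\epsilon/8\le e^{-t\lambda_1(S)/2}+3t\lambda_1^R(S)$. We conclude by (17) with $\lambda=\lambda_1(S)$. ∎

### 3.4. Generalisation to arbitrary initial conditions

Eigenvalues give little direct information about initial conditions of very small weight. The pointwise inequality (15) covers these as well.

**Proof of the second inequality in (d).** Take $\lambda=1/\theta(S)$, with $t$ as in (17). Markov's inequality, applied on successive intervals of length $e\theta(S)$, gives

$$
\mathbb P_y(T_S>t/2)\le e^{1-\lambda t/(2e)}\le\epsilon/16\qquad(y\in A).
$$

By the coupling,

$$
u(y):=\mathbb P^R_y(T_S\le t/2)\ge\mathbb P_y(T_S\le t/2<T_A)\ge p_{t/2}(y)-\epsilon/16 .
$$

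Equation (15) then yields $Ju\ge\epsilon/8$.

Now run the restricted process for an independent exponential time of mean $t$, and then for a further time $t/2$. The first part of this trial has transition matrix $J$. Hence, from any starting point, the process leaves $S$ during the trial with probability at least $\epsilon/8$. Repeating the trial and using Wald's identity gives $\theta^R(S)\le12t/\epsilon$. The claim follows from (17). ∎

**Proof of (e).** We use a theorem of Oliveira [15, Theorem 2], obtained independently in discrete time by Peres and Sousi [16]. For a finite, irreducible, reversible chain in continuous time, the mixing time is at most a universal constant times the largest mean hitting time of a set of equilibrium weight at least $1/4$, maximised over starting points.

The restricted process is irreducible by (c). It therefore suffices to show that $\theta^R(S)\le C$ whenever $\mu_A(S)\le3/4$.

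By (13), $\phi_A$ is within distance $C\sqrt\eta$ of $1_A/\sqrt{\pi(A)}$. For small $\eta_0$ this gives $\|\phi_A1_S\|^2\le7/8$. Equation (2) then implies

$$
\lambda_1(S)\ge\lambda_2(A)/8\ge\lambda_2(D)/8 .
$$

Consequently $\theta(S)\le t_*(D)\le1/z_0$. Part (d) gives

$$
\theta^R(S)\le C\,\theta(S)\,[\ln(1/\theta(S))]^{2+\gamma}\le C .
$$

This completes the proof of Theorem 1. ∎

A spectral gap alone bounds the mixing time by the relaxation time multiplied by a factor of order $\ln(1/\pi_{\min})$, where $\pi_{\min}=\min_x\pi(x)$. For a spin system this factor is extensive. Part (e) replaces that bound by one in terms of an exit time of the physical process.

### 3.5. Structure of the metastable state

We return to the setting of [1].

**Corollary 5.** *There is $\varepsilon_0>0$, depending only on $\gamma$, with the following property. If $\Omega_1\le\varepsilon_0\Omega_2$, then for either choice of the sign of $P_1$ there is a region $\Gamma_{\rm m}\subset\{P_1>0\}$ such that*

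$$
\mathbb P_{\mu_{\Gamma_{\rm m}}}(T_{\Gamma_{\rm m}}\le t)\le C\,\Omega_1\big(t+\Omega_2^{-1}\big),
$$

*and*

$$
\lambda_n^R(\Gamma_{\rm m})\ge\frac{c\,\Omega_n}{[\ln(e\Omega_n/\Omega_2)]^{2+\gamma}}\qquad(2\le n\le|\Gamma_{\rm m}|).\tag{18}
$$

*The conclusions (a)–(d) of Theorem 1 hold for this region with $\tau=2z_0/\Omega_2$.*

*Proof.* Let $\psi=P_1/P_0$ and $D_\pm=\{\pm\psi>0\}$. On $D_+$ we have $H\psi_+\le\Omega_1\psi_+$, so $\lambda_1(D_+)\le\Omega_1$. The same holds for $D_-$.

For $A\subset D_+$, consider the span of $\phi_{D_-}$ and the first $n$ eigenfunctions of $H_A$. The min–max principle and (1) give

$$
\Omega_n\le2\max\{\Omega_1,\lambda_n(A)\}.
$$

For $\varepsilon_0<1/2$, it follows that $\lambda_n(A)\ge\Omega_n/2$ for all $n\ge2$. Thus Theorem 1 applies to $D_+$ with the stated $\tau$ once $\varepsilon_0$ is small. Since $\Theta$ is increasing, part (c) gives (18). ∎

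By the coupling, the two processes started in the restricted ensemble agree with high probability for $t\ll\Omega_1^{-1}$. By (18), the restricted process relaxes at rate at least $c\Omega_2$. Its correlation functions therefore decay within the time range in which they describe the physical system. This supports the use of fluctuation–dissipation formulae proposed in [1].

For $N$ spins, each flipping at rate at most one, we have $\Omega_n\le2N$. If the eigenvalues are separated and $\Omega_2^{-1}$ is polynomial in $N$, the loss in (18) is $O(\ln^{2+\gamma}N)$ throughout the spectrum.

## 4. An illustration: two simple chains

In both examples the equilibrium weights are left unnormalised.

### 4.1. A level set need not suffice

Consider a star with centre $0$ and leaves $1,2,3$. For small $s>0$, take

$$
\pi(1)=s,\qquad \pi(2)=1,\qquad \pi(0)=\pi(3)=s^2 .
$$

Define a function $\psi$ by

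$$
\psi(0)=\tfrac12(1-s),\qquad \psi(1)=1,\qquad \psi(2)=-\big(s+s^2-\tfrac12s^3\big),\qquad \psi(3)=\tfrac12 .
$$

It satisfies $\langle1,\psi\rangle=0$. Give each leaf $i$ the positive rate

$$
W_{i\to0}=\frac{s\,\psi(i)}{\psi(i)-\psi(0)},
$$

and fix the reverse rates by detailed balance. Then $H\psi=s\psi$ at the leaves. The same equation holds at the centre, because $\langle1,H\psi-s\psi\rangle=0$.

As $s\to0$, the rates out of $1$ and $2$ tend to zero. The block of $H$ on the states $3,0$ tends to

$$
\begin{pmatrix}1&-1\\-1&5\end{pmatrix}.
$$

Hence $\Omega_1=s$ for small $s$, while $\Omega_2\to3-\sqrt5$.

The region prescribed in [1] is $\{\psi\ge\frac12\max\psi\}=\{1,3\}$. Its equilibrium weight tends to zero, so the hypotheses of [1] hold. Yet the restricted process on this region has no transitions at all. It stays at $3$ forever, whereas the physical process leaves that state at rate one.

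### 4.2. A logarithmic loss is unavoidable

Take the nearest-neighbour chain on $\{0,1,\dots,m+1\}$ with

$$
\pi(0)=m,\qquad \pi(i)=2^{-i}\quad(1\le i\le m),\qquad \pi(m+1)=1,
$$

and with $\pi(i)W_{i\to k}=1$ for neighbouring sites $i,k$.

If $f(j-1)=0$, then $f(i)^2\le(i-j+1)\mathcal E(f)$ for $i\ge j$. Summing against $\pi$ gives

$$
\lambda_1(\{j,\dots,m\})\ge2^j/4\qquad(1\le j\le m).\tag{19}
$$

Let $D=\{1,\dots,m+1\}$. The test function $i/(m+1)$ gives $\lambda_1(D)\le1/m$. Interlacing and (19) give $\lambda_2(D)\ge1/2$. So Theorem 1 applies with $\tau=2z_0$ for all large $m$.

Now fix $b>0$, take $m$ large, and let $A\subset D$ be *any* region with $\lambda_1(A)\le b/m$ and $\lambda_2^R(A)>0$. The first condition and (19) force $m+1\in A$. The second forces $A$ to be an interval. Thus $A=\{j,\dots,m+1\}$; put $r=m+1-j$.

Since $\pi(A)\le2$, the same bound on $f(i)^2$ gives $\lambda_1(A)\ge1/[2(r+1)]$. Therefore $r\ge m/(4b)$. By interlacing and (19), $\lambda_2(A)\ge2^j/4$.

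On the other hand, take $f(i)=(m+1-i)/r$ on $A$. Then $\mathcal E^R(f)=1/r$. Keeping only the two endpoints shows that $\|f-\beta1_A\|^2\ge2^{-j}/2$ for every constant $\beta$. Hence $\lambda_2^R(A)\le2^{j+1}/r$, and

$$
\frac{\lambda_2^R(A)}{\lambda_2(A)}\le\frac8r\le\frac{32b}m,\qquad\text{while}\qquad \lambda_2(A)\le2W_{\max}=2^{m+2}.
$$

Suppose that parts (a) and (c) of Theorem 1 held with $\Theta(\lambda)=\lambda/\ell(\lambda\tau)$, for some non-decreasing function $\ell$. The last display would force $\ell(z)\ge c\ln z$ for large $z$. So no choice of region makes the restricted and killed spectra comparable within a universal constant while preserving the order of the escape rate. In particular, the exponent $2+\gamma$ cannot be replaced by any number below $1$.

## 5. Several metastable states

Suppose now that there are $K\ge1$ slow modes besides equilibrium. Let

$$
\Lambda=\min_{D_0,\dots,D_K}\ \max_\alpha\lambda_1(D_\alpha),
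$$

where the minimum is over families of disjoint non-empty sets. For $K=1$, the proof of Corollary 5 gives $\Lambda\le\Omega_1$.

For general $K$ we use a theorem of Lee, Oveis Gharan and Trevisan [17]; see [10] for the version allowing loops. It states that a weighted graph has $k$ disjointly supported functions whose Rayleigh quotients are at most $Ck^6$ times the $k$th eigenvalue of its normalised Laplacian. Apply it to the edge weights $\pi(x)W_{x\to y}$, with loops added to make each degree equal to $W_{\max}\pi(x)$. This gives

$$
\Lambda\le C(K+1)^6\,\Omega_K .\tag{20}
$$

**Theorem 6.** *Suppose that $2z_0/\Omega_{K+1}\le\tau\le\eta_0/\Lambda$, and let $D_0,\dots,D_K$ attain $\Lambda$. There are regions $\Gamma_\alpha\subset D_\alpha$, each satisfying the conclusions of Theorem 1, with the following properties.*

*(i) The process restricted to $\Gamma_0,\dots,\Gamma_K$, with moves between regions also rejected, has exactly $K+1$ zero eigenvalues. Its eigenvalues $\Omega_0^R\le\Omega_1^R\le\cdots$ satisfy*

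$$
\Omega_n^R\ge\Theta(\Omega_n/2)\qquad(n\ge K+1).
$$

*(ii) Let $\Pi$ be the orthogonal projection on the first $K+1$ eigenfunctions of $H$, and let $\Pi'$ be that on the span of the indicators $1_{\Gamma_\alpha}$. Then*

$$
\|\Pi-\Pi'\|\le C\sqrt{\Lambda\tau},\qquad \pi\Big(\Gamma\setminus\bigcup_\alpha\Gamma_\alpha\Big)\le C\Lambda\tau .
$$

*The constants do not depend on $K$.*

By (20), the theorem applies with $\tau=2z_0/\Omega_{K+1}$ as soon as $\Omega_K\le c(K+1)^{-6}\Omega_{K+1}$.

*Proof.* Again set $\tau=1$. By (1) and the min–max principle,

$$
\Omega_K\le2\Lambda<\Omega_{K+1},\qquad \Omega_{K+1}\le2\max\{\Lambda,\lambda_2(D_\alpha)\}.
$$

Thus $\Pi$ is well defined, and $\lambda_2(D_\alpha)\ge\Omega_{K+1}/2\ge z_0$. Apply Theorem 1 to each $D_\alpha$ to obtain $\Gamma_\alpha$.

Arrange the eigenvalues of all the operators $H_{\Gamma_\alpha}$ in one increasing sequence $\omega_0\le\omega_1\le\cdots$. By (1), $\omega_n\ge\Omega_n/2$. For small $\eta_0$, part (a) shows that the first $K+1$ terms are the numbers $\lambda_1(\Gamma_\alpha)$. Part (c) applies to all the remaining terms. Since $\Theta$ is increasing, we obtain

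$$
\Omega_n^R\ge\Theta(\omega_n)\ge\Theta(\Omega_n/2)\qquad(n\ge K+1).
$$

This proves (i).

For (ii), let $g=\sum_\alpha a_\alpha1_{\Gamma_\alpha}$ and $f=\sum_\alpha a_\alpha h_{\Gamma_\alpha}$. By (1) and (12),

$$
\|g-f\|^2+\mathcal E(f)\le C\Lambda\|g\|^2 .
$$

Also $\|(1-\Pi)f\|^2\le\mathcal E(f)/\Omega_{K+1}\le\mathcal E(f)$. Hence $\|(1-\Pi)\Pi'\|\le C\sqrt\Lambda$. The two projections have equal rank, so this norm equals $\|\Pi-\Pi'\|$. Finally, $(\Pi-\Pi')1$ is the indicator of the complement of the regions, which gives the last estimate. ∎

Part (ii) shows that, in mean square, each slow eigenvector is proportional to $P_0$ on each region. The regions of Theorem 1 therefore carry the metastable states described in [1].

## 6. Conclusions and outlook

We have shown that separation of the slow eigenvalues is enough to choose metastable regions in which the restricted process inherits the relaxation properties of the physical one. Its gap is at least of the order of the first fast rate. Its higher eigenvalues, and its exit times from subsets that are left quickly, are controlled up to polylogarithmic factors. The underlying reason is the tail bound of Proposition 2, which holds at every configuration.

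Three limitations remain. First, we have not determined the optimal power of the logarithm in Theorem 1(c): every exponent above $2$ works, and no exponent below $1$ does. The gap comes from the factor $\ln(1/\delta_j)$ in (5).

Second, the regions leave out a set of small equilibrium weight. We do not know whether the comparison of whole spectra can be extended to a partition of all of phase space.

Third, the regions are defined by an optimisation over subsets, so the result is an existence theorem. It would be useful to know when a region described by a few macroscopic variables, such as the energy and magnetisation used in [1], already satisfies (14). Whenever it does, the comparisons (c) and (d) follow by the same proofs for all rates above $z_0/\tau$.

## References

1. H. Larralde, F. Leyvraz and D. P. Sanders, Metastability in Markov processes, *J. Stat. Mech.* (2006) P08013.
2. O. Penrose and J. L. Lebowitz, Rigorous treatment of metastable states in the van der Waals–Maxwell theory, *J. Stat. Phys.* **3** (1971) 211.
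3. E. B. Davies, Metastable states of symmetric Markov semigroups I, *Proc. London Math. Soc.* **45** (1982) 133.
4. B. Gaveau and L. S. Schulman, Theory of nonequilibrium first-order phase transitions for stochastic dynamics, *J. Math. Phys.* **39** (1998) 1517.
5. A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, Metastability and low lying spectra in reversible Markov chains, *Commun. Math. Phys.* **228** (2002) 219.
6. A. Bianchi and A. Gaudillière, Metastable states, quasi-stationary distributions and soft measures, arXiv:1103.1143.
7. J. Beltrán and C. Landim, A martingale approach to metastability, arXiv:1305.5987.
8. S. Oveis Gharan and L. Trevisan, Partitioning into expanders, arXiv:1309.3223.
9. T. Saranurak and D. Wang, Expander decomposition and pruning: faster, stronger, and simpler, arXiv:1812.08958.
10. H. Sun, Y. Zhang and Y. Zhou, Faster cluster decomposition with stronger bi-criteria guarantee, arXiv:2611.06008.
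11. Y. Li, A sharp higher-order Cheeger inequality, arXiv:2609.35369.
12. T. Rajala, Approximation by uniform domains in doubling quasiconvex metric spaces, arXiv:2001.01514.
13. J. Koivu, D. Lučić and T. Rajala, Approximation by BV-extension sets via perimeter minimization in metric spaces, arXiv:2305.02891.
14. D. Aldous and M. Brown, Inequalities for rare events in time-reversible Markov chains I, in *Stochastic Inequalities*, IMS Lecture Notes **22** (1992) 1.
15. R. I. Oliveira, Mixing and hitting times for finite Markov chains, arXiv:1108.1708.
16. Y. Peres and P. Sousi, Mixing times are hitting times of large sets, *J. Theoret. Probab.* **28** (2015) 488.
17. J. R. Lee, S. Oveis Gharan and L. Trevisan, Multiway spectral partitioning and higher-order Cheeger inequalities, *J. ACM* **61** (2014) 37.
18. Y. Chen and Y. Peres, Mixing time under monotone censoring, arXiv:2609.16515.
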